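\documentclass{amsart}
\usepackage{amssymb,geometry}
\usepackage[shortlabels]{enumitem}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\I}{I}
\DeclareMathOperator{\MI}{MI}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Q}{\mathbb Q}
\newcommand{\fa}{\mathfrak A}
\newcommand{\fb}{\mathfrak B}
\newcommand{\fn}{\mathfrak N}
\newcommand{\atoms}{(\Q;=)}
\newcommand{\order}{(\Q;<)}
\newcommand{\ind}{\downarrow}
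\newcommand{\ol}{\overline}

\title{Model-Complete Cores over Equality and over the Rational Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to interdefinability, the model-complete cores of the structures interpretable in $\atoms$ and of those interpretable in $\order$. The former are exactly the structures in Lachlan's class, as conjectured by Bodirsky, Bodor and Marimon. The latter are exactly the $\omega$-categorical NIP structures of finite rank that interpret no infinite group, or equivalently the NIP reducts of binary finitely homogeneous structures. This answers two questions of the same authors. It also proves Walsberg's conjecture that there are only three infinite binary finitely homogeneous structures up to trace equivalence.
\end{abstract}

\maketitle

\section{Introduction}

Two relational structures are \emph{homomorphically equivalent} if each maps homomorphically to the other. Every $\omega$-categorical structure is homomorphically equivalent to an $\omega$-categorical structure, unique up to isomorphism, in which all definable relations have existential positive definitions. This is its \emph{model-complete core}~\cite{Bod}. The core has the same constraint satisfaction problem as the original structure and is usually easier to analyse, so it is useful to know which cores arise from a given class.

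Write $\I(\fb)$ for the class of structures interpretable in $\fb$, and $\MI(\fb)$ for the class of structures interdefinable with the model-complete core of a member of $\I(\fb)$. Bodirsky, Bodor and Marimon~\cite{BBM} discovered that the second class can be strictly larger than the first. For example, the core of $\Q^2$ with its two lexicographic orders is the generic permutation, which $\order$ does not interpret. They compared $\MI\atoms$ and $\MI\order$ with two further classes. \emph{Lachlan's class} $\mathcal D$ consists of the $\omega$-stable reducts of finitely homogeneous structures. The class $\mathcal E$ consists of the NIP reducts of binary finitely bounded homogeneous Ramsey structures. Their summary theorem~\cite[Theorem~6.1]{BBM} states that
\begin{equation}\label{eq:chain}
\I\atoms\subsetneq\MI\atoms\subseteq\mathcal D\subsetneq\I\order\subsetneq\MI\order\subseteq\mathcal E,
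\end{equation}
where $\mathcal D\subseteq\I\order$ goes back to Lachlan~\cite{Lac}.

They conjectured that $\MI\atoms=\mathcal D$~\cite[Conjecture~5.5]{BBM}, and proved the weaker statement that the members of $\mathcal D$ are trace definable in $\atoms$. They also asked whether $\MI\order=\mathcal E$, and whether $\MI\order$ even contains every binary finitely homogeneous NIP structure~\cite[Questions~6.2 and~6.3]{BBM}.

\subsection*{Contributions}
We prove the conjecture and answer both questions positively.

\begin{theorem}\label{thm:D}
Every structure in Lachlan's class is homomorphically equivalent to a structure interpretable in $\atoms$. Hence $\MI\atoms=\mathcal D$.
\end{theorem}

For $\order$ we also obtain an intrinsic description, which assumes nothing about the signature.

\begin{theorem}\label{thm:E}
For a countable $\omega$-categorical structure $\fa$ the following are equivalent.
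\begin{enumerate}
\item $\fa\in\MI\order$.
\item $\fa\in\mathcal E$.
\item $\fa$ is NIP and a reduct of a binary finitely homogeneous structure.
\item $\fa$ is trace definable in $\order$.
\item $\fa$ is NIP, has finite rank, and interprets no infinite group with parameters.
\end{enumerate}
\end{theorem}

The rank in (5) is that of Cherlin and Hrushovski, which in this setting is thorn-rank. The first part of the next statement was conjectured by Walsberg~\cite[Conjecture~2.11(2)]{W2}.

\begin{corollary}\label{cor:main}
\leavevmode
\begin{enumerate}[(i)]
\item Every infinite binary finitely homogeneous structure is trace equivalent to $\atoms$, to $\order$, or to the Rado graph.
\item Every finitely homogeneous NIP structure which is binary, or more generally rosy, is a reduct of a binary finitely bounded homogeneous Ramsey structure.
\end{enumerate}
\end{corollary}

The closest earlier results on the NIP side are due to Simon and to Onshuus and Simon. Simon~\cite{Si2} classified the primitive $\omega$-categorical NIP structures of rank one, and Walsberg treated trace definability in that case~\cite[\S9]{W1}. Onshuus and Simon~\cite{OS} proved that rosy finitely homogeneous NIP structures have finite rank, are coordinatized by sets of rank one, and have distal expansions. Section~\ref{sec:rank} draws on their ideas: deducing triviality from NIP, coordinatizing, gluing definable orders, and bounding the number of orders by counting $4$-types. Since we cannot assume homogeneity, we prove the versions that we need, starting from two theorems of Simon on definable orders.

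The main new step for Theorem~\ref{thm:E} is the construction, in Section~\ref{sec:order}, of a single indiscernible array of bounded dimension that realises every type. For Theorem~\ref{thm:D} we show in Section~\ref{sec:lachlan} that in a stable structure such an array extends from increasing tuples to injective tuples. That statement is an analogue of Kallenberg's extension theorem for contractable random arrays~\cite{Kal}, and its proof adapts Shelah's stable systems~\cite[Chapter~XII]{She}. Section~\ref{sec:lachlan} does not depend on Sections~\ref{sec:rank} and~\ref{sec:order}.

\section{Preliminaries}

Throughout, $\fa$ is a countable $\omega$-categorical relational structure with domain $A$, and $[n]=\{1,\dots,n\}$. Reducts are first-order reducts. \emph{Finitely homogeneous} means homogeneous in a finite relational signature, and \emph{binary} means that all arities are at most two. As in~\cite{BBM}, signatures may otherwise be infinite. The expansion $\fa^*$ of $\fa$ by all $\emptyset$-definable relations is a model-complete core. We call $\fa$ \emph{trace definable} in $\fb$ if there are $\fn\equiv\fb$ and a map $t\colon A\to N^k$ such that every definable relation of $\fa$ is the preimage under $t$ of a relation definable in $\fn$ with parameters.

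Outside Section~\ref{sec:lachlan}, tuples and parameter sets are finite and taken from $\fa^{\mathrm{eq}}$, where $\acl$ and $\dcl$ are also computed. Any object on which $\Aut(\fa)$ acts with open stabiliser is regarded as an imaginary. A relation on finitely many sorts is $B$-definable exactly if it is invariant under $\Aut(\fa/B)$. A \emph{strong type} over $B$ is the set of realisations of a type over $\acl(B)$. Each sort contains finitely many strong types over $B$.

\subsection{Arrays}
For $\bar d\in\mathbb N^\ell$, let $J(\bar d)$ be the set of pairs $(i,\bar x)$ where $i\in[\ell]$ and $\bar x\in\Q^{d_i}$ is strictly increasing. Define $J^{\neq}(\bar d)$ in the same way with injective tuples. These index sets are taken from~\cite{BBM}.

\begin{definition}
An \emph{array} in $\fa$ is a map $g\colon J(\bar d)\to A$ such that, for every tuple $\bar\jmath$ from $J(\bar d)$, the type of $g(\bar\jmath)$ depends only on the $\Aut\order$-orbit of $\bar\jmath$. It is \emph{universal} if the type of every finite tuple from $A$ is realised in its image.
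\end{definition}

Every structure in $\I\order$ has a universal array: split the domain of an interpretation into orbits, and parametrise each orbit by increasing tuples.

\begin{lemma}\label{lem:array}
If $\fa$ has a universal array, then $\fa\in\MI\order$.
\end{lemma}
\begin{proof}
Let $\fb$ be the substructure of $\fa^*$ on the image of the array. The preimages of its relations, including equality, are invariant under $\Aut\order$. So $\fb\in\I\order$, and $\fb$ is $\omega$-categorical. Every finite substructure of $\fa^*$ embeds into $\fb$, and hence so does $\fa^*$ by compactness. Thus $\fa^*$ is the model-complete core of $\fb$.
\end{proof}

\subsection{Rank}
A definable set $D$ has rank at least $0$ if it is nonempty. It has rank at least $n+1$ if there are maps $\pi\colon D_1\to D$ and $f\colon D_1\to D_2$, definable with parameters, such that $\pi$ is finite-to-one, $D_2$ is infinite, and all fibres of $f$ have rank at least $n$. We write $\rk(a/B)$ for the rank of the orbit of $a$ over $B$.

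Suppose that $A$ has finite rank. We use the following properties freely~\cite[\S2.2]{CH}, \cite[\S2]{Si2}. Every imaginary has finite rank, and $\rk(a/B)=0$ exactly if $a\in\acl(B)$. We have $\rk(ab/B)=\rk(a/Bb)+\rk(b/B)$. A nonempty $B$-definable set contains an element whose rank over $B$ is the rank of the set. Write $a\ind_BC$ if $\rk(a/BC)=\rk(a/B)$. This independence relation is symmetric and transitive and has the extension property. The elements of rank one over $B$ form a pregeometry under algebraic closure over $B$.

\begin{lemma}\label{lem:stable}
Suppose that $\fa$ has finite rank and that $\psi(x,y)$ is a stable formula over $B$. If $c,c'\notin\acl(BC)$ lie in the same strong type of rank one over $B$, then $\psi(c,C)\leftrightarrow\psi(c',C)$.
\end{lemma}
\begin{proof}
Extend $\tp(c/\acl(B)C)$ to a non-algebraic type $p$ over $\fa^{\mathrm{eq}}$, and let $b$ be the canonical parameter of its $\psi$-definition. The usual proof of definability~\cite[Chapter~1, \S2]{Pil} writes this definition as a Boolean combination of formulas $\psi(c_i,y)$, $i\in[n]$. There the $c_i$ successively realise $p$ over finite sets, which may be enlarged at will. So we can arrange that $c_i\notin\acl(Bbc_1\dots c_{i-1})$ and $\rk(c_i/B)=1$. Then $\bar c\ind_Bb$ and $b\in\dcl(B\bar c)$, whence $b\in\acl(B)$. The same holds for $c'$. A strong type over $B$ is consistent with only one $\acl(B)$-definable $\psi$-type, and the claim follows.
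\end{proof}

\subsection{Definable orders}
For a definable dense linear order $V$ without endpoints, let $\ol V\supseteq V$ be the ordered set of its \emph{cuts}. These are the nonempty proper initial segments that have no greatest element and are definable with parameters. A monotone map between sets of cuts is called definable if its restriction to the points of $V$ is. A $B$-definable order $V$ of this kind is \emph{minimal over $B$} if all its nonempty $B$-definable subsets are dense, and no convex equivalence relation on it, definable with parameters, has infinitely many infinite classes.

\begin{fact}[{Simon~\cite[\S3]{Si2}; see also~\cite[\S2.2]{OS}}]\label{fact:sector}
Let $V,W,V_1,\dots,V_n$ be minimal over $B$.
\begin{enumerate}[(a)]
\item A monotone bijection between nonempty open intervals of $\ol V$ and $\ol W$ which is definable with parameters extends to a $B$-definable monotone bijection $\ol V\to\ol W$. If $V=W$, it is the identity.
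\item Suppose that no two of the $V_i$ admit such a bijection. Then the closure of a $B$-definable subset of $\prod_iV_i^{k_i}$ is a Boolean combination of conditions $x\le y$, where $x$ and $y$ are coordinates in the same $V_i$.
\end{enumerate}
\end{fact}

A definable set $X$ has \emph{op-dimension} at least $l$ if there are formulas $\varphi_1,\dots,\varphi_l$ with the following property~\cite{GH}. For every $n$ there are parameters $b_{i,t}$, $i\in[l]$, $t\in[n]$, such that for all $s_1,\dots,s_l\in\{0,\dots,n\}$ some $x\in X$ satisfies $\varphi_i(x,b_{i,t})\Leftrightarrow s_i<t$ for all $i,t$. Thus $X$ has op-dimension $0$ exactly if all formulas $x\in X\wedge\varphi(x,y)$ are stable.

\begin{fact}[{Simon~\cite{Si1}; see also~\cite[\S2.3]{OS}}]\label{fact:orders}
Suppose that $\fa$ is NIP and that the $B$-definable set $X$ has op-dimension at least $l\ge1$. Then there are $B'\supseteq B$, an orbit $X'\subseteq X$ over $B'$, and $B'$-definable linear quasi-orders $\le_1,\dots,\le_l$ on $X'$ such that every finite set with $l$ linear orders embeds into $(X';\le_1,\dots,\le_l)$.
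\end{fact}

\section{NIP structures of finite rank}\label{sec:rank}

In this section $\fa$ satisfies condition (5) of Theorem~\ref{thm:E}. This condition survives naming finitely many parameters. Our goal is Proposition~\ref{prop:local}. It says that the type of an element of rank one over any finite set is determined by its position in finitely many orders and by a bounded amount of local information.

\subsection{Lines and germs}
A \emph{line over $B$} is a $B$-definable dense linear order $V$ of rank one with no endpoints and no $B$-definable cut. When $X$ has rank one, the quotient of each quasi-order in Fact~\ref{fact:orders} is a line over $B'$, because an infinite transitive $\omega$-categorical order is dense.

Every orbit of $\Aut(\fa/B)$ on $\ol V$ is dense. Otherwise the relation of not being separated by the orbit would have an infinite class. By rank one it has only finitely many such classes, and they would give a $B$-definable cut. It follows that every finite union of orbits in $\ol V$ is minimal over $B$. If $B'\supseteq B$, then a cut algebraic over $B'$ is $B'$-definable, and there are finitely many such cuts. They divide $V$ into lines over $B'$, which we call its \emph{cells} over $B'$.

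Identify a cut of one line with a cut of another if some definable monotone bijection between open intervals takes the first to the second. The classes are called \emph{germs}, and $\Xi$ is the set of all germs. By Fact~\ref{fact:sector}(a), distinct cuts of a line have distinct germs. So we regard $\ol V$ as a subset of $\Xi$, and say that its elements \emph{lie on} $V$. Germs are imaginaries, and a cut of a line over $B$ is interdefinable with its germ over $B$.

An \emph{arc} is a nonempty open interval of some $\ol V$, possibly unbounded. The arcs form a basis of a topology on $\Xi$. A \emph{component} is a class of the equivalence relation generated by lying on a common line; components are imaginaries too. Finally, put
\[\Pi(C):=\Xi\cap\acl(C).\]
If $V$ is a line over $B$, then $\ol V\cap\Pi(B)=\emptyset$. In particular $\Pi(\emptyset)=\emptyset$.

\begin{lemma}\label{lem:dense}
Let $V_1,\dots,V_m$ be lines over $B$.
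\begin{enumerate}[(a)]
\item Any two of the sets $\ol V_i$ are disjoint, or equal with equal or opposite orders.
\item If $K_i\subseteq\ol V_i$ are pairwise disjoint arcs, then every $B$-invariant set $P\subseteq\Xi^m$ that meets $\prod_iK_i$ is dense in $\prod_iK_i$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (a) follows from Fact~\ref{fact:sector}(a). For (b) we may assume that $P$ is an orbit. In each of the distinct sets $\ol V_i$ take the union of the orbits of those coordinates that lie in it, and apply Fact~\ref{fact:sector}(b). All tuples in $\prod_iK_i$ satisfy the same order conditions.
\end{proof}

The next argument is modelled on~\cite[Proposition~6.1]{Si2} and~\cite[\S2.3]{OS}.

\begin{lemma}\label{lem:nip}
Let $V$ be a line over $B$. Suppose that $B\ind_bC$ for some $b\in\acl(B)\cap\acl(C)$. Then $\ol V\cap\Pi(BC)\subseteq\Pi(C)$.
\end{lemma}
\begin{proof}
Suppose that $\xi\in\ol V\cap\Pi(BC)$ is not algebraic over $C$. Take conjugates $(B_i,V_i,\xi_i)$, $i\in[n]$, of $(B,V,\xi)$ over $Cb$ that are independent over $Cb$. The $\xi_i$ are distinct. With $B^*=B_1\dots B_n$ we have $B^*\ind_bC$, hence $C\ind_{B_i}B^*$, hence $\xi_i\notin\acl(B^*)$. So there are pairwise disjoint arcs $K_i\ni\xi_i$ inside cells of $V_i$ over $B^*$. Fix $v_i\in V_i\cap K_i$.

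By Lemma~\ref{lem:dense}, for every $S\subseteq[n]$ there is $\sigma\in\Aut(\fa/B^*)$ such that $\sigma\xi_i<v_i$ exactly for $i\in S$. The cut $\sigma\xi_i$ is defined from $B_i$ and $\sigma C$ by a formula that does not depend on $i$, $S$ or $n$. This formula has the independence property, a contradiction.
\end{proof}

\subsection{Coordinates}

\begin{lemma}\label{lem:trivial}
If $c,c_1,\dots,c_n$ have rank one over $B$ and $c\in\acl(Bc_1\dots c_n)$, then $c\in\acl(Bc_i)$ for some $i$.
\end{lemma}
\begin{proof}
Otherwise take a minimal dependent set of size at least three, and add all but three of its elements to $B$. We obtain $c_1,c_2,c_3$ of rank one over $B$ that are pairwise independent, each being algebraic over $B$ and the other two. We may assume that the strong type $X$ of $c_3$ is $B$-definable.

Suppose that $X$ has positive op-dimension. By Fact~\ref{fact:orders} and conjugation, there are $B'\supseteq B$ with $B'\ind_Bc_1c_2c_3$ and a line over $B'$ carrying a germ $\xi$ interalgebraic with $c_3$ over $B'$. Then $\xi$ lies in a cell over $B'c_2$. As $c_1\ind_{B'}c_2$, Lemma~\ref{lem:nip} gives $\xi\in\acl(B'c_1)$. This contradicts the independence of $c_1$ and $c_3$.

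So $X$ has op-dimension $0$, and it is strongly minimal by Lemma~\ref{lem:stable}. Choose a conjugate $c_1'c_3'$ of $c_1c_3$ over $Bc_2$ and a conjugate $c_2'c_3''$ of $c_2c_3$ over $Bc_1$ such that $c_1,c_2,c_1',c_2'$ are independent over $B$. Over $Bc_1'c_2'$, the element $c_3'$ is interalgebraic with $c_2$, and $c_3''$ with $c_1$. Hence $c_3,c_3',c_3''$ show that the geometry of $X$ over this set is nontrivial. A nontrivial $\omega$-categorical strongly minimal set has the geometry of an affine or projective space over a finite field~\cite[Theorem~2.1]{CHL}, and so interprets an infinite group with parameters (see also~\cite[Chapter~5]{Pil}). This is again a contradiction.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $x,y$ have rank one both over $B$ and over $B'\supseteq B$. If they are interalgebraic over $B'$, then they are interalgebraic over $B$.
\end{lemma}
\begin{proof}
Take $n>\rk(B'/B)$ conjugates $x_iy_i$ of $xy$ over $B'$ that are independent over $B'$. Together they have rank at most $\rk(B'/B)+n<2n$ over $B$. By Lemma~\ref{lem:trivial}, two of the $2n$ elements are interalgebraic over $B$. Independence over $B'$ forces them to have the same index.
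\end{proof}

\begin{lemma}\label{lem:coord}
Suppose that $B\ind a$, $c\in\acl(Ba)$ and $\rk(c/B)=1$. Then some $b\in\acl(a)$ of rank one is interalgebraic with $c$ over $B$.
\end{lemma}
\begin{proof}
Define a graph on the orbit of $x:=(B,c)$. Join $(B',c')$ to $(B'',c'')$ if $B'\ind B''$ and $c',c''$ are of rank one and interalgebraic over $B'B''$. Note that then $B''\ind B'c'$. Let the imaginary $b\in\dcl(x)$ be the connected component of $x$ in this graph.

Take $\rk(a)+1$ conjugates $(B_i,c_i)$ of $x$ over $a$ that are independent over $a$. Over the union of the $B_i$, each $c_i$ has rank one, while together they have rank at most $\rk(a)$. By Lemmas~\ref{lem:trivial} and~\ref{lem:rigid}, two of these conjugates are adjacent. Their common connected component is independent from itself over $a$, so it is algebraic over $a$. Hence $b\in\acl(a)$. We also see that $x$ has a neighbour.

Now let $x'$ be a conjugate of $x$ over $b$ with $x'\ind_bx$. Take a path $x=x_0,\dots,x_n=x'$, and write $x_i=(B_i,c_i)$. Choose a neighbour $x^*=(B^*,c^*)$ of $x$ that is independent from the path over $x$. Then $B^*\ind x_0\dots x_n$. If $x^*$ is adjacent to $x_i$, then $c^*,c_i,c_{i+1}$ are of rank one and interalgebraic over $B^*B_iB_{i+1}$, so $x^*$ is adjacent to $x_{i+1}$ by Lemma~\ref{lem:rigid}. By induction,
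\[c^*\in\acl(B^*x)\cap\acl(B^*x')=\acl(B^*b),\]
where the equality holds because $x\ind_{B^*b}x'$. Thus $c\in\acl(BB^*b)$. Since $B^*\ind x$, we get $c\in\acl(Bb)$. So $b$ and $c$ are interalgebraic over $B$, and $\rk(b)=\rk(b/B)=1$.
\end{proof}

For finitely homogeneous structures, the existence of a first coordinate in (i) below is the coordinatization theorem of~\cite{OS}.

\begin{proposition}\label{prop:coord}
\leavevmode
\begin{enumerate}[(i)]
\item For all $a$ and $B$ there are $c_1,\dots,c_r\in\acl(Ba)$ such that $\rk(c_j/Bc_{<j})=1$ for all $j$ and $a\in\acl(Bc_1\dots c_r)$.
\item For all $C,D$ there is $b\in\acl(C)\cap\acl(D)$ with $C\ind_bD$.
\item If $\rk(c/B)=1$ and $c\in\acl(BCD)$, then $c\in\acl(BC)\cup\acl(BD)$.
\item $\Pi(CD)=\Pi(C)\cup\Pi(D)$ for all $C,D$.
\end{enumerate}
\end{proposition}
\begin{proof}
(i) Name $B$, and let $n=\rk(a)>0$. By induction it suffices to find $c_1$. Let $\pi$ and $f\colon D_1\to D_2$ be $B'$-definable maps witnessing that the orbit of $a$ has rank $n$. Pick $c\in D_2\setminus\acl(B')$ and $z\in f^{-1}(c)$ with $\rk(z/B'c)\ge n-1$. After conjugating, $\pi(z)=a$. Then
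\[n\ge\rk(a/B')=\rk(z/B')\ge n-1+\rk(c/B').\]
So $B'\ind a$, $\rk(c/B')=1$ and $c\in\acl(B'a)$, and Lemma~\ref{lem:coord} applies.

(ii) Name an element $b\in\acl(C)\cap\acl(D)$ of maximal rank. Then every element of the intersection has rank $0$. Let $c_1,\dots,c_r$ be given by (i) for $D$. If $C$ and $D$ are dependent, take the least $j$ such that $C$ and $c_{\le j}$ are dependent. Then $C\ind c_{<j}$ and $c_j\in\acl(Cc_{<j})$. Lemma~\ref{lem:coord} gives an element of rank one in $\acl(C)\cap\acl(c_{\le j})$, a contradiction.

(iii) Suppose that $c\notin\acl(BC)$. Let $c_1,\dots,c_r$ be given by (i) for $D$ over $B$, and take the least $j$ with $c\in\acl(BCc_{\le j})$. Then $c$ and $c_j$ are of rank one and interalgebraic over $BCc_{<j}$. By Lemma~\ref{lem:rigid} they are interalgebraic over $Bc_{<j}$, so $c\in\acl(BD)$.

(iv) By (ii), the independence hypothesis of Lemma~\ref{lem:nip} always holds. Let $\xi\in\Pi(CD)$ lie on a line over $B$. If $\xi\in\Pi(BC)$, that lemma gives $\xi\in\Pi(C)$. Otherwise $\xi$ lies in a cell over $BC$, and the lemma gives $\xi\in\Pi(D)$.
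\end{proof}

\subsection{The space of germs}
We first show that lines do not branch.

\begin{lemma}\label{lem:branch}
Closed intervals $[\alpha,\beta]\subseteq\ol V$ of lines are closed in $\Xi$; in particular $\Xi$ is Hausdorff. If two such intervals leave a common endpoint on the same side, then one contains the other.
\end{lemma}
\begin{proof}
Let $V,V'$ be lines over $B,B'$. The set $\Pi(BB')=\Pi(B)\cup\Pi(B')$ misses $\ol V\cap\ol{V'}$. By Lemma~\ref{lem:dense}(a), this intersection is therefore a finite union of common cells over $BB'$.

Suppose that one end of a common cell has a limit $\zeta\in\ol V$ and also a limit $\zeta'\in\ol{V'}$. Then $\zeta\in\Pi(BB')\setminus\Pi(B)\subseteq\Pi(B')$. The germ $\zeta$ has two sides, and each of them converges to at most one point of $\ol{V'}$. So $\zeta'\in\acl(B'\zeta)=\acl(B')$, which is impossible. Thus each end of each common cell is unbounded in $V$ or in $V'$. Both assertions follow.
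\end{proof}

\begin{lemma}\label{lem:avoid}
Let $e$ be a component and let $\eta\notin\acl(e)$. Then every germ in $e$ lies on a line over some $B$ with $\eta\notin\acl(B)$.
\end{lemma}
\begin{proof}
Let $U$ be the set of germs lying on such lines. It is open and $\eta$-invariant. It meets $e$, because any line in $e$ can be conjugated over $e$ so that its parameters become independent from $\eta$ over $e$. It now suffices to show that $\ol V\subseteq U$ whenever $V$ is a line over $B$ and $\ol V$ meets $U$. This is clear if $\eta\notin\acl(B)$. Otherwise $V$ is a line over $B\eta$. Then every orbit over $B\eta$ in $\ol V$ is dense, so it meets $U$, so it is contained in $U$.
\end{proof}

When $\rk(c/C)=1$, we call $Z(c/C):=\Pi(Cc)\setminus\Pi(C)$ the set of \emph{new germs} of $c$ over $C$. Each new germ is interalgebraic with $c$ over $C$. By Proposition~\ref{prop:coord}(iv),
\begin{equation}\label{eq:new}
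Z(c/C')=Z(c/C)\quad\text{whenever }C'\supseteq C\text{ and }c\notin\acl(C').
\end{equation}
The next statement improves Lemma~\ref{lem:dense}(b), in that the lines need not be defined over $C$.

\begin{proposition}\label{prop:deform}
Let $\rk(c/C)=1$, let $\xi_1,\dots,\xi_m\in Z(c/C)$ be distinct, and let $P$ be the orbit of $\bar\xi$ over $C$. Then the components of the $\xi_i$ are algebraic over $C$. If $K_1,\dots,K_m$ are pairwise disjoint arcs avoiding $\Pi(C)$ and $P$ meets $\prod_iK_i$, then $P$ is dense in $\prod_iK_i$.
\end{proposition}
\begin{proof}
Let $\xi_i$ lie on a line $V_i$ over $B_i$. Then $\xi_i\notin\Pi(C)\cup\Pi(B_i)=\Pi(CB_i)$, so $c\ind_CB_i$. The component of $\xi_i$ lies in $\acl(Cc)\cap\dcl(B_i)$, and hence in $\acl(C)$. Moreover, no $\xi_j$ lies in any $\Pi(CB_i)$. So no $\xi_j$ lies in $\Pi(B)$, where $B:=CB_1\dots B_m$.

For the second assertion we may assume that $\xi_i\in K_i\subseteq\ol V_i$. Each set $K_i\setminus\Pi(B)$ splits into finitely many arcs. Call a product of such arcs, one for each $i$, a \emph{box}. By Lemma~\ref{lem:dense}, $P$ is dense in every box that it meets, and it meets the box containing $\bar\xi$. It remains to pass from a box to an adjacent one.

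So let $P$ be dense in $L_1\times\dots\times L_m$, and let $\eta\in K_1$ be the common endpoint of $L_1$ and the next arc; the other coordinates are handled in the same way. As $\eta\notin\acl(C)$, it is not algebraic over the component of any $L_j$. By Lemma~\ref{lem:avoid}, each $L_j$ with $j\ge2$ contains an arc $L_j'$ of a line over some $B_j'$ with $\eta\notin\Pi(B_j')$. Put $B':=CB_1B_2'\dots B_m'$, so that $\eta\notin\Pi(B')$. Shrink the $L_j'$ so that they avoid $\Pi(B')$, and choose an arc $L_1'\subseteq K_1$ around $\eta$ that avoids $\Pi(B')$. Then $P$ meets $\prod_jL_j'$, and is dense in it by Lemma~\ref{lem:dense}. Hence $P$ meets the box on the other side of $\eta$.
\end{proof}

The following count of $4$-types adapts Simon's bound on op-dimension in~\cite{Si2}.

\begin{lemma}\label{lem:finite}
If $\rk(c/C)=1$, then $Z(c/C)$ is finite. Consequently $\Pi(D)$ is finite for all $D$.
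\end{lemma}
\begin{proof}
Let $Z_1,\dots,Z_k$ be distinct orbits of $\Aut(\fa/Cc)$ on $Z(c/C)$. They are finite, so it suffices to bound $k$. Around the germs $\xi\in\bigcup_jZ_j$ choose pairwise disjoint arcs $K_\xi$ avoiding $\Pi(C)$. Let $S\subseteq[k]$. Proposition~\ref{prop:deform} provides $\sigma_1,\dots,\sigma_4\in\Aut(\fa/C)$ such that, for each $\xi\in Z_j$, the $\sigma_t\xi$ are distinct points of $K_\xi$ whose indices $t$ appear in the order $1,2,3,4$ if $j\in S$, and in the order $1,3,2,4$ if $j\notin S$.

Consider the assertion that some closed interval of a line joins a point of $\sigma_1Z_j$ to a point of $\sigma_2Z_j$ and contains no other point of $\bigcup_t\sigma_tZ_j$. It holds for $j\in S$. It fails for $j\notin S$ by Lemma~\ref{lem:branch}. Its truth depends only on $j$ and the orbit of $(\sigma_1c,\dots,\sigma_4c)$ over $C$. So there are at least $2^k$ such orbits, and $\omega$-categoricity bounds $k$. The second statement follows by Proposition~\ref{prop:coord}(i).
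\end{proof}

\subsection{Types of rank one}
Call $c$ \emph{prepared} over $u$ if $\rk(c/u)=1$ and $Z(c/u)\subseteq\dcl(uc)$. By Lemma~\ref{lem:finite}, any element of rank one becomes prepared when we append a list of its new germs. If $c$ is prepared and $X$ is its orbit over $u$, then there are $u$-definable functions $\xi_1,\dots,\xi_m$ on $X$ which list $Z(x/u)$ without repetition for each $x\in X$.

\begin{proposition}\label{prop:local}
In this situation let $C\supseteq u$.
\begin{enumerate}[(a)]
\item Suppose that $m=0$. Then elements of $X\setminus\acl(C)$ in the same strong type over $u$ have the same type over $C$.
\item Suppose that $m\ge1$. Let $K_1,\dots,K_m$ be pairwise disjoint arcs avoiding $\Pi(C)$, whose lines and endpoints are definable over $B\supseteq u$. Put $X_K:=\{x\in X:\xi_i(x)\in K_i\text{ for all }i\}$. Then elements of $X_K$ in the same strong type over $B$ have the same type over $C$.
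\end{enumerate}
\end{proposition}
\begin{proof}
We first show that $X$ has op-dimension at most $m$. Suppose that it has op-dimension at least $l$, and apply Fact~\ref{fact:orders}. The $l$ quotients of $X'$ are lines over $B'$. The images of any $x\in X'$ in them belong to $Z(x/B')=Z(x/u)$. If two of these germs were equal for one $x$, they would be equal for all $x\in X'$. By Lemma~\ref{lem:dense}(a), two of the quasi-orders would then be equal or opposite, which they are not. So $l\le m$. Part (a) now follows from Lemma~\ref{lem:stable}.

For (b), let $Y$ be the orbit of $C$ over $B$ and let $\varphi(x,y)$ be any formula. We claim that
\[\psi(x,y):\quad x\in X_K\wedge y\in Y\wedge\varphi(x,y)\]
is stable. Otherwise, for each $n$ there are $x_0,\dots,x_n\in X_K$ and $C_1,\dots,C_n\in Y$ with $\varphi(x_s,C_t)\Leftrightarrow s<t$. The arcs $K_i$ avoid $\Pi(C_1\dots C_n)=\bigcup_t\Pi(C_t)$. In particular, no $x_s$ is algebraic over $C_1\dots C_n$. Cut each $K_i$ into $n+1$ arcs by $n$ points of its line. By Proposition~\ref{prop:deform}, each $x_s$ has a conjugate over $C_1\dots C_n$ whose $i$-th germ lies in any prescribed one of these arcs, simultaneously for all $i$. So $X$ has op-dimension at least $m+1$, a contradiction.

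Now let $x,x'\in X_K$ lie in the same strong type over $B$. If one of them, say $x$, lies in $\acl(BC)$, then $\xi_1(x)\in\Pi(BC)\setminus\Pi(C)\subseteq\Pi(B)$. In that case $x\in\acl(B)$, and so $x=x'$. Otherwise Lemma~\ref{lem:stable} gives $\varphi(x,C)\leftrightarrow\varphi(x',C)$.
\end{proof}

\section{Model-complete cores of structures interpretable in $\order$}\label{sec:order}

\subsection{Constructing a universal array}
We continue to assume condition (5) of Theorem~\ref{thm:E}.

\begin{theorem}\label{thm:array}
The structure $\fa$ has a universal array.
\end{theorem}

For one element $a$ from each orbit on $A$, fix $c_1,\dots,c_{\rk(a)}\in\acl(a)$ such that each $c_j$ is prepared over $c_{<j}$ and $a\in\acl(\bar c)$. This is possible by Proposition~\ref{prop:coord}(i). If $(a',\bar c')$ is a conjugate of $(a,\bar c)$, we call $\bar c'$ a \emph{chain} of $a'$.

Let $r\ge1$ bound both $\rk(a)$ and $|\Pi(a)|$ for all $a\in A$. Let $S$ be a finite union of sorts containing $A$ and all members of chains. Let $E$ be the set of components of the germs in $\bigcup_{a\in A}\Pi(a)$; it is a finite union of orbits. We make the following choices, where $u$ ranges over the tuples from $S$ of length at most $r$.
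\begin{enumerate}[(C1)]
\item For each $e\in E$ choose a line $V_e$ in $e$ over some $B_e$, using finitely many orbits of pairs $(B_e,V_e)$. Choose arcs $K_{e,y}\subseteq\ol V_e$, for $y\in\Q$, with endpoints in $V_e$ and with $K_{e,y}<K_{e,y'}$ whenever $y<y'$. We call these arcs \emph{slots}.
\item For $\bar y\in\Q^r$, let $B(u,\bar y)$ consist of $u$, the sets $B_e$, and the endpoints of the slots $K_{e,y_i}$, for $e\in E\cap\acl(u)$ and $i\in[r]$. Choose a set $F(u,\bar y)$ of representatives of the strong types over $B(u,\bar y)$ in $S$. It automatically contains $S\cap\acl(u)$.
\item For each infinite strong type $X\subseteq S$ over $u$, choose an injection $h_{u,X}\colon\Q\to X$.
\end{enumerate}

By $\omega$-categoricity, the sizes of the sets $F(u,\bar y)$ and the numbers of strong types in (C3) are bounded. So all these choices are given by finitely many functions. The requirements on them are first-order, and the variables ranging over $\Q$ are only universally quantified. By Ramsey's theorem and compactness, we can pass to a countable elementary extension of this many-sorted structure and replace $\Q$ by an increasing indiscernible sequence of order type $\Q$. Since $\fa$ is $\omega$-categorical, we may thus assume that the type of any tuple of values of terms depends only on the order type of their rational arguments.

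Say that an element is \emph{generated by $u$} if it lies in some $F(u,\bar y)$ or in the image of some $h_{u,X}$. Let $D_0=\emptyset$. Let $D_{j+1}$ consist of $D_j$ and all elements generated by tuples from $D_j$, including the empty tuple. Each $D_j$ is the set of values of finitely many terms. Splitting each term according to the order type of its arguments, we see that $A\cap D_{2r+1}$ is the image of an array. We will show that this array is universal.

Call a set $C$ \emph{well placed} if each germ in $\Pi(C)$ lies in a slot and no slot contains two of them.

\begin{lemma}\label{lem:place}
Let $C$ be well placed. Let $uc$ be an initial segment of a chain, with last member $c$, such that $u\subseteq C$ and $c\notin\acl(C)$. Then some conjugate $c'$ of $c$ over $C$ is generated by $u$ and is such that $Cc'$ is well placed.
\end{lemma}
\begin{proof}
Let $\xi_1(c),\dots,\xi_m(c)$ be the new germs of $c$ over $u$, and hence over $C$ by~\eqref{eq:new}. Suppose first that $m=0$, and let $X$ be the strong type of $c$ over $u$. Take $c'=h_{u,X}(y)$ outside the finite set $X\cap\acl(C)$. It is conjugate to $c$ over $C$ by Proposition~\ref{prop:local}(a), and $\Pi(Cc')=\Pi(C)$.

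Now let $m\ge1$, and let $P$ be the orbit of $(\xi_i(c))_i$ over $C$. Call $\bar\eta\in\Xi^m$ \emph{admissible} if it lies in the closure of $P$ and its entries are distinct and outside $\Pi(C)$. Suppose that a closed interval from $\eta_i$ to $\eta'$ meets $G:=\Pi(C)\cup\{\eta_1,\dots,\eta_m\}$ only in $\eta_i$. By Lemma~\ref{lem:branch}, this interval and the other entries can be enclosed in pairwise disjoint arcs avoiding $\Pi(C)$. By Proposition~\ref{prop:deform}, replacing $\eta_i$ by $\eta'$ preserves admissibility. We call this \emph{sliding} $\eta_i$. Starting from $(\xi_i(c))_i$, we slide all entries into unused slots, in two stages.

Let $U_0=\bigcup_{e\in E}\ol V_e$, and let $U_{n+1}$ be the union of all sets $\ol V$ that meet $U_n$. These sets are open and cover all components in $E$. The \emph{height} of a germ is the least $n$ for which it lies in $U_n$. Suppose that $\eta_i$ has height $n>0$. Then some closed interval of a line joins $\eta_i$ to a point $\zeta\in U_{n-1}$. Take the point of $G\setminus U_{n-1}$ in this interval that is closest to $\zeta$. It has height $n$, and it is an entry $\eta_j$ because $\Pi(C)\subseteq U_0$. The next point of $G\cup\{\zeta\}$ in the direction of $\zeta$ lies in the open set $U_{n-1}$. So we can slide $\eta_j$ into $U_{n-1}$, stopping just before that point. This lowers the sum of the heights. After finitely many steps all entries lie in $U_0$.

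The germs in $\Pi(C)$ occupy distinct slots, and the slots of $V_e$ are densely ordered without endpoints. Hence every maximal interval of $\ol V_e\setminus\Pi(C)$ contains infinitely many slots. Assign distinct slots of such an interval to the entries lying in it, preserving their order. Slide the entries that must move down in increasing order, and then those that must move up in decreasing order.

We have reached an admissible tuple in a product $\prod_iK_{e_i,y_i}$ of distinct slots avoiding $\Pi(C)$. This product is open, so it meets $P$. Thus some conjugate $c''$ of $c$ over $C$ satisfies $\xi_i(c'')\in K_{e_i,y_i}$ for all $i$. We have $e_i\in\acl(u)$ by Proposition~\ref{prop:deform}. Extend $(y_i)_i$ to $\bar y\in\Q^r$, and let $c'\in F(u,\bar y)$ represent the strong type of $c''$ over $B(u,\bar y)$. Its new germs lie in the same slots as those of $c''$. By Proposition~\ref{prop:local}(b), it is conjugate to $c''$ over $C$. So $c'$ is as required.
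\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:array}]
Let $a_1,\dots,a_n\in A$, and fix a chain of each. List all first members of these chains, then all second members, and so on. Call an entry of the list \emph{free} if it is not algebraic over the earlier entries. We go through the list, each time moving the whole configuration by an automorphism that fixes the earlier entries. We maintain three conditions on the entries treated so far: they form a well placed set, the free $j$-th members lie in $D_{2j-1}$, and all $j$-th members lie in $D_{2j}$.

Let the next entry $c$ be a $j$-th member, and let $u$ be the tuple of its predecessors in its chain. Then $u$ is a tuple from $D_{2j-2}$. If $c$ is free, we apply Lemma~\ref{lem:place}. Otherwise $c$ contributes no germs and we leave it where it is. It is algebraic over the earlier free entries. By Proposition~\ref{prop:coord}(iii), it is algebraic over $u$ and a single one of them. That entry lies in $D_{2j-1}$, so $c\in D_{2j}$.

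At the end all chains lie in $D_{2r}$. Hence a conjugate of $(a_1,\dots,a_n)$ lies in $D_{2r+1}$.
\end{proof}

\subsection{Binary structures}
For binary finitely homogeneous structures themselves, the following is due to Simon~\cite[Lemma~7.1]{Si2} for the rank and to Macpherson~\cite{Mac} for groups. Walsberg~\cite[Theorem~6.14]{W1} showed that $\order$ trace defines no infinite group.

\begin{proposition}\label{prop:binary}
Let $\fa$ be any $\omega$-categorical structure that is trace definable in a binary finitely homogeneous structure. Then $\fa$ has finite rank and interprets no infinite group with parameters.
\end{proposition}
\begin{proof}
Let $t\colon A\to N^k$ be a trace definition. The \emph{colour} of $(a,a')$ is the type of $(t(a),t(a'))$ in $\fn$ over $\emptyset$. There are finitely many colours. By quantifier elimination in $\fn$, the type of a tuple from $A$ is determined by the colours of its pairs, together with the types of the images of its single entries over the parameters of the trace definition.

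Suppose that $\rk(A)\ge n$, where $n$ exceeds the number of colours. Unfolding the definition of rank gives $a\in A$, sets $B_0\subseteq\dots\subseteq B_n\subseteq A$, and imaginaries $b_j\in\dcl(B_j)$ with $b_j\in\acl(B_{j-1}a)\setminus\acl(B_{j-1})$. By conjugating, build a tree $(B_\nu,b_\nu)_{\nu\in\omega^{\le n}}$ with leaves $a_\eta$, $\eta\in\omega^n$, in which each branch is a copy of this configuration and siblings have distinct $b_\nu$. In an elementary extension of $(\fa,\fn,t)$ with the parameters named, we may assume that the tree is indiscernible with respect to levels, meets and the lexicographic order~\cite{KKS}.

The colour of a lexicographically increasing pair of leaves then depends only on the first place where they differ. Two places $i<j$ give the same colour. Let $a_{p,q}$ be the leaf with $p$ in place $i$, with $q$ in place $j$, and with $0$ elsewhere, and let $\nu=0^{i-1}$. By the first paragraph, the lexicographically ordered sequence $(a_{p,q})$ is indiscernible over $B_\nu$ in the theory of $\fa$. Let $Y_{p,q}$ be the finite set of elements of $\acl(B_\nu a_{p,q})$ in the sort of $b_i$. By indiscernibility these sets form a $\Delta$-system. Each $b_{\nu p}$ lies in $Y_{p,0}\cap Y_{p,1}$, and hence in $Y_{0,0}$. This contradicts the finiteness of $Y_{0,0}$.

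Now suppose that $\fa$ interprets an infinite group $G$. After choosing representatives, there is a finite colouring $\chi$ of $G^2$ such that the truth of $xy=z$ depends only on $\chi(x,y)$, $\chi(x,z)$ and $\chi(y,z)$. Choose $g_1,g_2,\dots\in G$ such that $g_F:=\prod_{i\in F}g_i\neq1$ for all finite nonempty $F$, the product being taken in increasing order. Colour each pair $F<F'$ by
\[\bigl(\chi(g_F,g_{F'}),\ \chi(g_F,g_Fg_{F'}),\ \chi(g_{F'},g_Fg_{F'})\bigr).\]
By the Milliken--Taylor theorem~\cite{Mil,Tay}, there are $F_1<F_2<F_3$ such that all pairs $F<F'$ of unions of these sets have the same colour. Let $x,y,z$ be $g_{F_1},g_{F_2},g_{F_3}$. Then $\chi$ does not distinguish $(x,z,xyz)$ from $(x,y,xy)$. So $xz=xyz$ and $y=1$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:E}]
The implication (1)$\Rightarrow$(2) is part of~\eqref{eq:chain}, and (2)$\Rightarrow$(3) is trivial. We have (1)$\Rightarrow$(4) because a structure trace defines its model-complete core~\cite[\S3.6]{BBM}. Trace definitions preserve NIP, so Proposition~\ref{prop:binary} shows that each of (3) and (4) implies (5). Finally, (5)$\Rightarrow$(1) follows from Theorem~\ref{thm:array} and Lemma~\ref{lem:array}.
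\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
(i) The stable case is~\cite[Theorem~5.17]{BBM}, and the case with the independence property is in~\cite[\S2]{W2}. An unstable structure trace defines $\order$~\cite[Theorem~A]{W2}. In the remaining NIP case, Theorem~\ref{thm:E} gives the converse.

(ii) Use (3)$\Rightarrow$(2) in the binary case. In the rosy case the rank is finite by~\cite{OS} and no infinite group is interpretable by~\cite{Mac}, so (5)$\Rightarrow$(2) applies.
\end{proof}

\section{Lachlan's class}\label{sec:lachlan}

In this section $\fa$ is stable and $g\colon J(\bar d)\to A$ is an array. We work in a monster model, tuples may be countable, and $\ind$ denotes forking independence.

\subsection{Independent systems}
Let $(H_s)$ be a family of tuples indexed by a finite poset, and put $\partial H_s:=\bigcup_{t<s}H_t$. The family is \emph{independent} if, for some linear extension $\prec$ of the poset, we have $H_s\ind_{\partial H_s}\bigcup_{t\prec s}H_t$ for all $s$. The following lemma is standard; compare~\cite[Chapter~XII, \S2]{She}.

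\begin{lemma}\label{lem:reorder}
An independent family satisfies this condition for every linear extension.
\end{lemma}
\begin{proof}
Any two linear extensions are connected by swaps of consecutive incomparable elements $s,t$. Let $X$ be the union of the tuples preceding both. If $H_s\ind_{\partial H_s}X$ and $H_t\ind_{\partial H_t}XH_s$, then $H_t\ind_{\partial H_t}X$ and $H_s\ind_XH_t$. Transitivity gives $H_s\ind_{\partial H_s}XH_t$.
\end{proof}

We obtain an independent system from $g$ by thickening each index to an interval. For $j\ge0$ let $I_j:=(j,j+1)\cap\Q$. For a finite set $s$ of positive integers, let $G_s$ list all $g(i,\bar x)$ such that $\bar x$ lies in $I_0\cup\bigcup_{j\in s}I_j$ and meets every $I_j$ with $j\in s$. Translating the intervals identifies the index set of $G_s$ with that of $G_{[k]}$, where $k=|s|$. Since $g$ is an array, $(G_t)_{t\subseteq s}$ and $(G_t)_{t\subseteq[k]}$ have the same type under the increasing bijection $s\to[k]$.

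Write $t\prec s$ if the greatest element of the symmetric difference $s\triangle t$ lies in $s$. This linear order extends inclusion. Put $G_{\prec s}:=\bigcup_{t\prec s}G_t$.

\begin{lemma}\label{lem:stationary}
For $s\neq\emptyset$ we have $G_s\ind_{\partial G_s}G_{\prec s}$, and $\tp(G_{\prec s}/\partial G_s)$ is stationary.
\end{lemma}
\begin{proof}
We show that $\tp(G_{\prec s}/G_s\cup\partial G_s)$ is finitely satisfiable in $\partial G_s$. A formula in this type involves finitely many rational indices. For $j\notin s\cup\{0\}$, let $j^-$ be the greatest element of $s\cup\{0\}$ below $j$. Move the indices in each such $I_j$ to the top of $I_{j^-}$, above the indices already there, preserving the order of all indices. Fix the remaining indices. This preserves the formula and fixes its parameters.

Let $t\prec s$ and $m=\max(s\triangle t)$, so that $m\in s\setminus t$. Elements of $t$ above $m$ belong to $s$, and indices only move downwards. So after the move no entry of $G_t$ has an index in $I_m$. These entries have therefore moved into $\partial G_s$, as required.

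Finite satisfiability gives the independence. It also gives a $\partial G_s$-invariant global nonforking extension of $\tp(G_{\prec s}/\partial G_s)$. In a stable theory all global nonforking extensions are conjugate over the base, so this one is the only one.
\end{proof}

\begin{lemma}\label{lem:unique}
Let $(H_s)_{s\subsetneq[k]}$ be independent, and suppose that $(H_t)_{t\subseteq s}\equiv(G_t)_{t\subseteq s}$ for every $s\subsetneq[k]$. Then $(H_s)_{s\subsetneq[k]}\equiv(G_s)_{s\subsetneq[k]}$.
\end{lemma}
\begin{proof}
We use induction along $\prec$, starting from $H_\emptyset\equiv G_\emptyset$. After applying an automorphism, $H_t=G_t$ for all $t\prec s$. Then $H_s$ and $G_s$ have the same type over $\partial G_s$. Both are independent from $G_{\prec s}$ over $\partial G_s$, by Lemmas~\ref{lem:reorder} and~\ref{lem:stationary}. Since $\tp(G_{\prec s}/\partial G_s)$ is stationary, they have the same type over $G_{\prec s}$.
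\end{proof}

\subsection{Extending an array to injective tuples}

\begin{theorem}\label{thm:extend}
There is a map $h\colon J^{\neq}(\bar d)\to A$ such that $h(\pi\bar\jmath)\equiv g(\bar\jmath)$ for all $\pi\in\Sym(\Q)$ and all tuples $\bar\jmath$ from $J(\bar d)$.
\end{theorem}
\begin{proof}
By compactness and $\omega$-categoricity, it suffices to define $h$ on the pairs whose indices lie in a finite set $Y\subseteq\Q$, with values in the monster model. Consider the words over $Y$ without repeated letters, and write $v\le w$ if $v$ is a subsequence of $w$. The words below a word of length $k$ correspond, through their positions, to the subsets of $[k]$. We construct tuples $H_w$ one at a time, in order of length, such that
\begin{enumerate}[(a)]
\item $(H_v)_{v\le w}\equiv(G_t)_{t\subseteq[k]}$, where $k$ is the length of $w$;
\item $H_w$ is independent over $\partial H_w$ from all tuples constructed earlier.
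\end{enumerate}
For the empty word take $G_\emptyset$. Suppose that $w$ is next. The family $(H_v)_{v<w}$ is independent by (b) and monotonicity. By (a) and Lemma~\ref{lem:unique}, it has the same type as $(G_t)_{t\subsetneq[k]}$. So some $H_w$ satisfies (a). Passing to a nonforking extension of its type over $\partial H_w$ gives (b).

For a word $w$ of length $d_i$, let $h(i,w)$ be the entry of $H_w$ corresponding to the entry $g\bigl(i,(1+\frac12,\dots,d_i+\frac12)\bigr)$ of $G_{[d_i]}$. Suppose that the indices of $\pi\bar\jmath$ lie in $Y$. List $Y$ as a word $w$ so that $\pi^{-1}$ increases along $w$. Every word occurring in $\pi\bar\jmath$ lies below $w$. So (a) gives $h(\pi\bar\jmath)\equiv g(\bar\jmath\,')$ for a tuple $\bar\jmath\,'$ in the $\Aut\order$-orbit of $\bar\jmath$, and $g(\bar\jmath\,')\equiv g(\bar\jmath)$.
\end{proof}

The structure $\fb$ in the next proof is essentially the structure $\fa^{\neq}$ of~\cite[\S5.1]{BBM}, where it is shown to contain $\fa$. Theorem~\ref{thm:extend} supplies the homomorphism in the other direction.

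\begin{proof}[Proof of Theorem~\ref{thm:D}]
Let $\fa\in\mathcal D$. By~\eqref{eq:chain} we have $\fa\in\I\order$, so $\fa$ has a universal array $g$. Define $\fb$ on $J^{\neq}(\bar d)$, in the signature of $\fa$, by
\[R^{\fb}:=\{\pi\bar\jmath:\pi\in\Sym(\Q),\ \bar\jmath\text{ is a tuple from }J(\bar d),\ g(\bar\jmath)\in R^{\fa}\}.\]
These relations are $\Sym(\Q)$-invariant, so $\fb\in\I\atoms$. The map $h$ of Theorem~\ref{thm:extend} is a homomorphism $\fb\to\fa$. By universality, every finite substructure of $\fa$ maps homomorphically to $\fb$. Since $\fb$ is $\omega$-categorical, so does $\fa$.

Applying this to $\fa^*\in\mathcal D$ shows that $\fa^*$ is the model-complete core of a member of $\I\atoms$. Hence $\mathcal D\subseteq\MI\atoms$. The reverse inclusion is part of~\eqref{eq:chain}.
\end{proof}

\section{Conclusion}

Theorems~\ref{thm:D} and~\ref{thm:E} decide both inclusions that were left open in~\eqref{eq:chain}:
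\[\I\atoms\subsetneq\MI\atoms=\mathcal D\subsetneq\I\order\subsetneq\MI\order=\mathcal E.\]
By~\cite{Mac}, a finitely homogeneous NIP structure therefore lies in $\MI\order$ exactly if it has finite rank. Homogeneous trees have infinite rank, and our method does not apply to them.

\begin{question}
Is there a finitely homogeneous NIP structure $\mathfrak T$ such that $\MI(\mathfrak T)$ contains every finitely homogeneous NIP structure?
\end{question}

\end{document}
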